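# Shortest homology bases from point samples, by projection and rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Sun and Wang showed that a shortest basis of the first homology of a manifold can be approximated in polynomial time from a point sample. We give a short, elementary proof, with weaker hypotheses and better constants. We project a single Rips complex onto the manifold and round the manifold back to the sample. The proof uses no Čech complexes, nerve theorem, reconstruction theorem, persistence or Riemannian geometry.

## 1. Introduction

Let $M\subset\mathbb R^d$ be a smooth closed manifold with reach $\rho$. Let $P\subset M$ be an *$\varepsilon$-sample* of $n$ points: every point of $M$ is at distance less than $\varepsilon$ from $P$. The *Rips complex* $R^s$ consists of the vertices, edges and triangles on $P$ of Euclidean diameter less than $s$. Each edge is weighted by its Euclidean length. Let $n_e$ and $n_t$ be the numbers of edges and triangles of $R^{2r}$.

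Homology has coefficients in $\mathbb Z_2$. A *loop* is a closed rectifiable curve in $M$, or a closed edge walk in a complex. A *shortest basis* is a set of loops of least total length whose classes form a basis of $H_1$. Allowing sums of loops would change nothing, since a sum in a basis can be exchanged for one of its summands. Let $\ell$ be the length of a shortest basis of $H_1(M)$. As in [DSW], running times count a distance computation as one step.

**Theorem A** (Dey, Sun and Wang [DSW, Theorem 1.3]). *Let $\rho_c$ be the convexity radius of $M$, and let $4\varepsilon\le r\le\min\{\frac12\sqrt{3/5}\,\rho,\ \rho_c\}$. In time $O(n(n+n_e)^2(n_e+n_t))$ one can compute a set of loops $G$ with*
$$\frac{\ell}{1+\frac{4r^2}{3\rho^2}}\le \operatorname{Len}(G)\le\Big(1+\frac{4\varepsilon}{r}\Big)\ell .$$

We prove the following.

**Theorem B.** *Let $4\varepsilon\le r\le\rho/2$. Every shortest basis $G$ of $H_1(R^{2r})$ projects to a basis of $H_1(M)$ and satisfies*
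$$\sqrt{1-\frac{r^2}{\rho^2}}\;\ell\le \operatorname{Len}(G)\le\Big(1+\frac{2\varepsilon}{r}\Big)\ell .$$
*Such a basis can be computed in time $O(n^3+n_e^2(n_t+nn_e))$.*

Theorem B implies Theorem A. Its hypothesis is weaker and its upper bound is smaller. For the lower bound, put $u=r^2/\rho^2\le\frac14$. Then
$$\sqrt{1-u}\,\big(1+\tfrac43u\big)\ge(1-u)\big(1+\tfrac43u\big)=1+\tfrac13u(1-4u)\ge1.$$
Finally, each of $n^3$, $n_e^2n_t$ and $nn_e^3$ is at most $n(n+n_e)^2(n_e+n_t)$, except in the trivial case $n_e=0$, where $G$ is empty.

### Previous work

The proof in [DSW] has three parts.

1. **Topology.** It identifies $H_1(M)$ with the image of $H_1(R^r)\to H_1(R^{2r})$. This uses the Niyogi–Smale–Weinberger reconstruction theorem [NSW], a nerve theorem reproved with control on the image of each simplex, and the Čech–Rips interleaving of Chazal and Oudot [CO].
2. **Lengths.** It compares loops using closed geodesics, a bound on the second fundamental form, and contractible tubes around geodesic segments.
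3. **Algorithm.** It runs a persistence computation for each vertex, and tests independence by sealing loops.

The third part has since been simplified and made faster [BCCDW, DLW, DNR]. In particular, Dhar, Natarajan and Rathod [DNR] reduce it to one matrix elimination.

I know of no other complete proof of Theorem A, but there are related results. Under various sampling conditions, a single Rips complex has the homotopy type of $M$ [ALS, KSCRW, Maj]; see also [OW]. These are substantial theorems in their own right, and they do not give the length bounds. Virk [V] studies one-dimensional persistence and its approximation by finite samples for intrinsic metrics. We use none of these results.

### What is new

The contribution is a direct replacement for parts 1 and 2, in Lemmas 1–3. The main observation is that if we project an edge $pq$ to $M$ and round it back to $P$, the first half of the resulting walk is adjacent to $p$ and the second half is adjacent to $q$. So the walk is homologous to the edge *in the same complex*, and no intermediate space or second scale is needed.

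The individual devices are familiar. Subdividing and rounding is the idea behind simplicial approximation. Rounding a curve to a sample goes back to Bernstein et al. [BSLT] and is used in [DSW]. Lemma 1 is a standard type of reach estimate, and its second half is Federer's argument [F, 4.8(8)]. The algorithm in Lemma 4 is known, and we prove it for completeness.

Section 4 is not needed for Theorems A and B. It shows that the loops can also be taken in $R^r$, with a second-order error bound.

## 2. Projection and rounding

Let $U$ be the set of points at distance less than $\rho$ from $M$. By the definition of reach, each $y\in U$ has a unique nearest point $\pi y\in M$. Beyond textbook material, we use only two basic facts [F, Theorem 4.8(4),(7)]: the *projection* $\pi:U\to M$ is continuous, and
$$\langle y-\pi y,\;x-\pi y\rangle\le\frac{|y-\pi y|}{2\rho}\,|x-\pi y|^2\qquad(y\in U,\ x\in M).\tag{F}$$
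Inequality (F) says that an open ball of radius $\rho$ tangent to $M$ does not meet $M$.

Projecting a straight-line homotopy gives the following.

**(H)** *If $g$ is a loop in $M$ and $c$ is a loop in $\mathbb R^d$ with $|g(\theta)-c(\theta)|<\rho$ for all $\theta$, then $g$ is homotopic in $M$ to $\pi\circ c$.*

For $s\le\rho$, the convex hull of each simplex of $R^s$ lies in $U$. Mapping $R^s$ linearly to $\mathbb R^d$ and then applying $\pi$ therefore induces a linear map
$$\varphi_s:H_1(R^s)\to H_1(M).$$

In the other direction, *round* each $x\in M$ to a fixed nearest point $\nu x\in P$. Then $\nu$ fixes $P$, and
$$|\nu x-x|<\varepsilon,\qquad |\nu x-\nu x'|<|x-x'|+2\varepsilon .$$
In chains, a simplex with a repeated vertex counts as zero.

## 3. The proof

Put $\mu_s=\sqrt{1-s^2/(4\rho^2)}$. For $s\le\rho$ we have $\mu_s\ge\sqrt3/2$.

**Lemma 1.** *If $p,q\in M$ and $|p-q|\le s\le\rho$, then $\pi$ is $(1/\mu_s)$-Lipschitz on the segment $[p,q]$.*

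*Proof.* Let $y=(1-t)p+tq$ and $h=|y-\pi y|$. Averaging (F) over $x=p$ and $x=q$, with weights $1-t$ and $t$, gives
$$h^2\le\frac h{2\rho}\big(h^2+t(1-t)|p-q|^2\big).$$
So $2\rho h\le h^2+s^2/4$, that is, $(\rho-h)^2\ge\rho^2\mu_s^2$. Since $h<\rho$, we get $h/\rho\le1-\mu_s$.

Now let $y,y'\in[p,q]$ and $v=\pi y'-\pi y$. Adding (F) for the pairs $(y,\pi y')$ and $(y',\pi y)$ gives
$$\langle y-y'+v,\,v\rangle\le(1-\mu_s)|v|^2 .$$
Hence $\mu_s|v|^2\le\langle y'-y,v\rangle\le|y'-y|\,|v|$. ∎

**Lemma 2.** *If $4\varepsilon\le s\le\rho$, then $\varphi_s$ is injective.*

*Proof.* Let $z$ be a 1-cycle of $R^s$ whose projection bounds a singular 2-chain in $M$. Subdivide both singular chains barycentrically, at least once, until every piece has diameter at most $s/2$. Then round all vertices. Since $s/2+2\varepsilon\le s$, each piece becomes a simplex of $R^s$.

Subdivision and rounding commute with the boundary operator. So we obtain a boundary $z'$ in $R^s$, which arises from $z$ by replacing each edge $pq$ with a walk
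$$p=v_0,\ v_1,\ \dots,\ v_{2m}=q,\qquad v_i=\nu\pi\big(p+\tfrac i{2m}(q-p)\big).$$
For $i\le m$, Lemma 1 gives $|v_i-p|<s/\sqrt3+\varepsilon<s$. Likewise $|v_i-q|<s$ for $i\ge m$. Therefore
$$\sum_{i=1}^{m}[p,v_{i-1},v_i]\;+\;[p,v_m,q]\;+\sum_{i=m+1}^{2m}[q,v_{i-1},v_i]$$
is a 2-chain of $R^s$. Its boundary is the walk plus the edge $pq$. Hence $[z]=[z']=0$. ∎

**Lemma 3.** *Let $4\varepsilon\le r\le\rho/2$. For every loop $g$ in $M$, of length $L$, there is a loop $c$ in $R^{2r}$ with $\varphi_{2r}[c]=[g]$ and $\operatorname{Len}(c)\le(1+2\varepsilon/r)L$.*

*Proof.* If $L<2\rho$, then $g$ stays at distance less than $\rho$ from its starting point. By (H) it is null-homotopic, and we take $c$ constant.

Otherwise $m=\lfloor L/r\rfloor\ge4$. Cut $g$ into $m$ arcs of equal length $t=L/m<5r/4$, and let $c$ be the polygon through the rounded cut points. Its sides are shorter than $t+2\varepsilon<2r$. So $c$ is a loop in $R^{2r}$, and
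$$\operatorname{Len}(c)\le L+2\varepsilon m\le(1+2\varepsilon/r)L .$$
Every point of an arc is within $t+\varepsilon<\rho$ of both ends of the corresponding side, and hence of every point of that side. By (H), $\varphi_{2r}[c]=[g]$. ∎

The last lemma combines Horton's candidate cycles [Ho], the greedy rule as in [EW], and a single elimination as in [DNR].

**Lemma 4.** *Let $K$ be a complex with $n$ vertices, $n_e$ edges of nonnegative length, and $n_t$ triangles. A shortest basis of $H_1(K)$ can be computed in time $O(n^3+n_e^2(n_t+nn_e))$.*

*Proof.* From each vertex $v$, fix a shortest path to every vertex of its component. For each edge $ab$ of that component, the *candidate* $c(v,ab)$ follows the fixed path from $v$ to $a$, crosses $ab$, and returns to $v$ along the fixed path to $b$.

Any loop $w$ through $v$ is the sum mod 2 of the candidates $c(v,ab)$ over its steps $ab$, because the fixed paths cancel in pairs. None of these candidates is longer than $w$, because $w$ also goes from $v$ to $a$, crosses $ab$, and returns to $v$.

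Scan the candidates in order of length, keeping each one whose class is independent of those already kept. By the previous paragraph, for every $L$, the kept loops of length at most $L$ span the classes of all loops of length at most $L$. So the kept loops $g_1,\dots,g_k$ form a basis. If $w_1,\dots,w_k$ is any basis sorted by length, then at least $i$ kept loops have length at most $\operatorname{Len}(w_i)$. Thus $\operatorname{Len}(g_i)\le\operatorname{Len}(w_i)$ for all $i$, and the kept basis is shortest.

Dijkstra's algorithm finds all the paths in time $O(n^3)$. For the scan, list the $n_t$ triangle boundaries and then the at most $nn_e$ sorted candidates, as vectors in $\mathbb Z_2^{n_e}$. A candidate is kept exactly when it is not in the span of the earlier vectors. Gaussian elimination decides this in time $O(n_e^2)$ per vector, which also covers writing down and sorting the candidates. ∎

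**Proof of Theorem B.** The map $\varphi_{2r}$ is injective by Lemma 2 and surjective by Lemma 3. So a shortest basis $G$ of $H_1(R^{2r})$ projects to a basis of $H_1(M)$. Lemma 1 then gives
$$\ell\le\operatorname{Len}(\pi G)\le\operatorname{Len}(G)/\mu_{2r},$$
which is the lower bound.

Since $\varphi_{2r}$ is an isomorphism, Lemma 3 turns a shortest basis of $H_1(M)$ into a basis of $H_1(R^{2r})$ of length at most $(1+2\varepsilon/r)\ell$. This gives the upper bound.

To compute $G$, build $R^{2r}$ in time $O(n^3)$ and apply Lemma 4. ∎

This completes the proof of Theorem A. Lemma 4 also gives the second result of [DSW], their Theorem 1.4: a shortest basis of a weighted complex of size $N$ can be found in time $O(N^4)$.

## 4. Complement: loops in the smaller complex

Theorem A does not specify where the loops lie, but the algorithm of [DSW] returns loops in $R^r$. Our proof covers that complex too, after one further estimate.

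**Proposition 5.** *Let $4\varepsilon\le r\le\rho/2$. Then $\varphi_r$ is an isomorphism, and every shortest basis $G'$ of $H_1(R^r)$ satisfies*
$$\sqrt{1-\frac{r^2}{4\rho^2}}\;\ell\le\operatorname{Len}(G')\le\Big(1+\frac\varepsilon\rho+\frac{11\varepsilon^2}{r^2}\Big)\ell\le\Big(1+\frac{4\varepsilon}r\Big)\ell .$$

*Proof.* Lemmas 1 and 2 apply with $s=r$. So it suffices to prove the analogue of Lemma 3 for each loop $g$ in a shortest basis of $H_1(M)$.

By (H), $g$ has length $L\ge2\rho\ge4r$. Cut it into $\lceil2L/r\rceil$ arcs of equal length $t$, so that $4r/9<t\le r/2$. Let $c$ be the polygon through the rounded cut points. Its sides are shorter than $t+2\varepsilon\le r$, so $c$ is a loop in $R^r$. As in Lemma 3, $\varphi_r[c]=[g]$.

For a cut point $x$, let $p=\nu x$, and let $a,b$ be the midpoints of the two arcs that meet at $x$. By the triangle inequality, $\operatorname{Len}(c)$ is at most the sum of $|a-p|+|p-b|$ over all cut points. To bound one term, put the origin at $x$. Then $|a|,|b|\le t/2$ and $|p|<\varepsilon$.

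By (H), replacing the part of $g$ from $a$ through $x$ to $b$ by $\pi[a,b]$ preserves the class of $g$. This cannot shorten $g$, so Lemma 1 gives $|a-b|\ge\mu_t t$. Hence
$$|a+b|^2=2|a|^2+2|b|^2-|a-b|^2\le\frac{t^4}{4\rho^2},$$
and
$$\begin{aligned}(|a-p|+|p-b|)^2&\le2|a-p|^2+2|b-p|^2\\&=2|a|^2+2|b|^2-4\langle p,a+b\rangle+4|p|^2\\&\le t^2\Big(1+\frac{2\varepsilon}\rho+\frac{4\varepsilon^2}{t^2}\Big).\end{aligned}$$
Taking square roots and summing gives $\operatorname{Len}(c)\le(1+\varepsilon/\rho+2\varepsilon^2/t^2)L$. Finally, $2/t^2<11/r^2$, and $\varepsilon/\rho+11\varepsilon^2/r^2\le(\frac12+\frac{11}4)\varepsilon/r<4\varepsilon/r$. ∎

**The original algorithm.** Let $\iota:R^r\to R^{2r}$ be the inclusion. Since $\varphi_r=\varphi_{2r}\circ\iota_*$, the map $\iota_*$ is an isomorphism. So the shortest basis of its image computed in [DSW] is simply a shortest basis of $H_1(R^r)$, and Proposition 5 proves the guarantee for that algorithm.

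This also repairs a small gap in the arXiv version of [DSW]. The proof of their Proposition 3.6 bounds the rounded chord of an arc of length $\ell_0<r-2\varepsilon$ by $r\ell_0/(r-2\varepsilon)$. The triangle inequality used there gives only the larger value $\ell_0+2\varepsilon$.

**The rate of convergence.** If $\varepsilon\le\rho/16$, then $r=\sqrt{\varepsilon\rho}$ in Proposition 5 gives relative error at most $12\varepsilon/\rho$. The best choice of $r$ in Theorem A gives order $(\varepsilon/\rho)^{2/3}$. For estimates of this kind for graph distances between sample points, see [AC].
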